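\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\id}{id}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\vph{\varphi}
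\def\vep{\varepsilon}
\def\De{\Delta}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\oti{\otimes}
\def\rti{\rtimes}
\def\hal{{\widehat{\alpha}}}
\def\hA{\widehat{A}}
\def\hG{\widehat{G}}
\def\hJ{\widehat{J}}
\def\hLa{\widehat{\Lambda}}
\def\hDe{\widehat{\Delta}^{\mathrm{op}}}
\def\hC{\widehat{\mathcal{C}}}
\def\tJ{\widetilde{J}}
\def\tW{\widetilde{W}}
\def\tLa{\widetilde{\Lambda}}
\def\tp{\widetilde{p}}

\begin{document}
\title[Ultraproducts of quantum crossed products]
{Ultraproducts of crossed products by locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L10; Secondary 46L55, 46L67, 46M07}
\keywords{von Neumann algebra, ultraproduct, crossed product,
locally compact quantum group}

\begin{abstract}
We define the equicontinuous part of an ultraproduct for actions of an
arbitrary locally compact quantum group on von Neumann algebras.
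We prove that its crossed product is the equicontinuous part, for the dual
action, of the ultraproduct of the crossed products.
This answers a question of Tomatsu.
We also show that one obtains the whole ultrapower for every action exactly
when the quantum group is compact.
\end{abstract}

\maketitle

\section{Introduction}

Ultraproducts turn approximate relations in a von Neumann algebra into exact
ones, which makes them a basic tool for classifying group actions
\cite{MT,Oc}.
An action $\al$ of a non-discrete group on $M$ usually loses its continuity
on the ultrapower $M^\om$.
One therefore works with the subalgebra $M_\al^\om$ of equicontinuous
sequences, a notion that goes back to Kishimoto \cite{Ki}.
See \cite{HM,MT} for its role in the classification of flows.

Let $G$ be a second countable locally compact group acting on $M$, and let
$M$ have separable predual.
Tomatsu \cite[Theorem 3.6]{To} embedded $M_\al^\om\rti G$ into
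$(M\rti_\al G)^\om$.
For abelian $G$ he determined the image, and obtained
\begin{equation}\label{eq:goal}
M_\al^\om\rti_{\al^\om}G\cong(M\rti_\al G)_\hal^\om.
\end{equation}
He asked for an extension to general locally compact groups and quantum
groups, with a suitable notion of equicontinuity.
Since then Arulseelan \cite{Ar} has treated families of weight-preserving
actions of abelian groups, using an ultraproduct built from the weights,
and Fu \cite{Fu} has studied a C$^*$-algebraic analogue.
To our knowledge, \eqref{eq:goal} has not been established for general
non-abelian groups or for quantum groups.
The usual arguments meet several obstacles there.
A quantum group has no points, it need not be regular \cite{BSV}, and its
convolution algebra need not have a bounded approximate identity.
The last problem occurs already for the dual of a non-amenable group.

In this paper we prove \eqref{eq:goal} for every locally compact quantum
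group, every action and every ultrafilter (Theorem \ref{thm:Oc}).
No amenability, regularity, countability or invariant weight is assumed.
We deduce it from a theorem on the Groh--Raynaud ultraproduct of an
arbitrary family of actions (Theorem \ref{thm:GR}), which needs no relation
between the members of the family.
As applications, we describe both sides of \eqref{eq:goal} by sequences,
and we show that equicontinuity is necessary, as well as sufficient, for a
sequence in $M$ to define an element of $(M\rti_\al G)^\om$.
Finally we show that the restriction to the equicontinuous part on the
right of \eqref{eq:goal} can be dropped for all actions only when $G$ is
compact.

We define equicontinuity through vectors of the standard Hilbert space.
For groups, such vectors appear in \cite{BG} and
\cite[Proposition 2.3]{HM}.
Our main tools are Vaes' canonical implementation and biduality theorem
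\cite{V1}.

\section{Preliminary}

We write $[X]$ for the closed linear span of $X$, and we put
$\phi_{\xi,\eta}:=\langle\,\cdot\,\xi,\eta\rangle$ and
$\phi_\xi:=\phi_{\xi,\xi}$.
We use two facts about a standard form $(M,H,J,\cP)$; see
\cite[Lemma 2.6]{Ha} and \cite[Chapter IX]{Ta}.
\begin{itemize}
\item[(S1)]
For a projection $q\in M$, the algebra $qMq$ acts faithfully and standardly
on $qJqJH$, with the restrictions of $J$ and $\cP$.
\item[(S2)]
Let $F\colon M\to B$ be a faithful normal conditional expectation.
Then $B$ acts faithfully and standardly on
$L^2(B):=[\xi\in\cP\mid\phi_\xi\circ F=\phi_\xi]$, with the restrictions of
$J$ and $\cP$.
\end{itemize}

\subsection{Ultraproduct}
We refer to \cite{Ra} and \cite[Section 3]{AH}.
Fix an ultrafilter $\om$ on a set $I$ and standard forms
$(M_\nu,H_\nu,J_\nu,\cP_\nu)$, $\nu\in I$.
Let $\cH$ be the Hilbert space ultraproduct of the $H_\nu$.
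Bounded families of vectors and operators define vectors $(\xi^\nu)_\om$
and operators $(x^\nu)_\om$ on $\cH$.
The \emph{Groh--Raynaud ultraproduct} $\cM$ is the von Neumann algebra
generated by the $(x^\nu)_\om$ with $x^\nu\in M_\nu$.
It is in standard form, with $J:=(J_\nu)_\om$ and with the ultraproduct
$\cP$ of the cones.
Its predual is the Banach space ultraproduct of the preduals.
(A family reduces to a corner of the ultrapower of $\bigoplus_\nu M_\nu$.)
In particular, a family of normal $*$-homomorphisms induces a normal
$*$-homomorphism between Groh--Raynaud ultraproducts.

Ocneanu ultraproducts are corners of $\cM$.
Let $I=\N$, let $\vph_\nu$ be faithful normal states, and let $p\in\cM$ be
the support of $(\vph_\nu)_\om$.
A bounded sequence $(x^\nu)$ belongs to the normalizer $\sM^\om$ of the
algebra $\sI_\om$ of $\om$-trivial sequences if and only if $(x^\nu)_\om$
commutes with $p$.
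The map $(x^\nu)^\om\mapsto(x^\nu)_\om p$ identifies $\sM^\om/\sI_\om$ with
$p\cM p$.

Let $K$ be a Hilbert space, and let $\cK$ be the ultraproduct of the spaces
$K\oti H_\nu$.
We regard $K\oti\cH$ as a subspace of $\cK$ through
$\zeta\oti(\xi^\nu)_\om=(\zeta\oti\xi^\nu)_\om$.
The projection $P$ onto it is the supremum of the projections
$(k\oti1)_\om$, where $k\in B(K)$ has finite rank.
For a bounded family $X^\nu\in B(K\oti H_\nu)$, the operator
$P(X^\nu)_\om P$ on $K\oti\cH$ is determined by
\begin{equation}\label{eq:slice}
(f\oti\id)\big(P(X^\nu)_\om P\big)=\big((f\oti\id)(X^\nu)\big)_\om,
\quad f\in B(K)_*.
\end{equation}

\begin{lem}\label{lem:normal}
Let $\kappa_\nu$ be unital normal representations of a von Neumann algebra
$B$ on $H_\nu$, and put $\kappa(b):=(\kappa_\nu(b))_\om$.
Let $\cL\subset\cH$ be a closed $\kappa(B)$-invariant subspace on which
$\kappa$ is normal.
Then $((\id\oti\kappa_\nu)(Y))_\om$ leaves $K\oti\cL$ invariant for every
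$Y\in B(K)\oti B$.
\end{lem}
\begin{proof}
By \eqref{eq:slice}, the compression of the representation
$Y\mapsto((\id\oti\kappa_\nu)(Y))_\om$ to $K\oti\cL$ is
$\id\oti\kappa|_\cL$.
This compression is multiplicative, so the subspace is invariant.
\end{proof}

\subsection{Action and crossed product}
We follow the conventions of \cite{KV,V1}.
Let $G=(A,\De)$ be a locally compact quantum group, so that
$A=L^\infty(G)$ and $A_*=L^1(G)$.
From now on $K:=L^2(G)$ is the GNS space of the left Haar weight $\vph$,
with GNS map $\La$, modular operator $\nabla$ and modular conjugation
$J_\vph$.
The dual algebra $\hA\subset B(K)$ has left Haar weight $\widehat\vph$,
with GNS map $\hLa$ and modular conjugation $\hJ$.
Let $W\in A\oti\hA$ and $V\in\hA'\oti A$ be the multiplicative unitaries,
let $\Si$ be the flip, and put
\[
\tW:=(J_\vph\oti J_\vph)\Si W\Si(J_\vph\oti J_\vph)\in\hA\oti A'.
\]
For $x\in A$ and $a\in\hA$ we have $\De(x)=W^*(1\oti x)W$ and
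\begin{equation}\label{eq:hDe}
\hDe(a)=W(a\oti1)W^*=\tW(1\oti a)\tW^*.
\end{equation}
We denote by $\hG$ the quantum group $(\hA,\hDe)$.
Repeating this operation gives a quantum group isomorphic to $G$.

A \emph{representation} of $G$ is a unitary $U\in A\oti B(H)$ with
$(\De\oti\id)(U)=U_{23}U_{13}$.
By \cite{Ku}, there are a C$^*$-algebra $C^*(G)$ and a unitary
$\mathbb{U}\in M(C_0(G)\oti_{\min}C^*(G))$ with the following properties.
The slices $(f\oti\id)(\mathbb{U})$, $f\in L^1(G)$, are dense in $C^*(G)$.
The representations of $G$ are exactly the unitaries
$(\id\oti\rho)(\mathbb{U})$, where $\rho$ is a non-degenerate
representation of $C^*(G)$.

An \emph{action} of $G$ on $M$ is an injective unital normal
$*$-homomorphism $\al\colon M\to A\oti M$ with
$(\id\oti\al)\al=(\De\oti\id)\al$.
We put $\al_f:=(f\oti\id)\al$ for $f\in L^1(G)$.
The \emph{crossed product} $M\rti_\al G\subset B(K)\oti M$ is generated by
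$\al(M)$ and $\hA\oti1$.
The \emph{dual action} of $\hG$ on it is
$\hal(z):=\tW_{12}(1\oti z)\tW_{12}^*$.
The biduality theorem and its consequences
\cite[Theorems 2.6 and 2.7]{V1} give
\begin{align}
\al(M)&=\{z\in A\oti M\mid(\id\oti\al)(z)=(\De\oti\id)(z)\},
\label{eq:sat}\\
M\rti_\al G&=\{z\in B(K)\oti M\mid(\id\oti\al)(z)=V_{12}z_{13}V_{12}^*\},
\label{eq:fix}\\
B(K)\oti M&=(B(K)\oti1)\vee\al(M).
\label{eq:gen}
\end{align}
They also give an isomorphism of $B(K)\oti M$ onto
$(M\rti_\al G)\rti_\hal\hG$ that restricts to $\hal$ on $M\rti_\al G$.

Let $\theta$ be a faithful normal semifinite weight on $M$, with GNS space
$H$, GNS map $\La_\theta$ and modular conjugation $J_\theta$.
By \cite[Sections 3 and 4]{V1}, the dual weight on $M\rti_\al G$ has GNS
space $K\oti H$, and its GNS map satisfies
\[
\tLa((a\oti1)\al(x))=\hLa(a)\oti\La_\theta(x),
\quad a\in\fn_{\widehat\vph},\ x\in\fn_\theta.
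\]
Let $\tJ$ be its modular conjugation.
The \emph{canonical implementation} $U:=\tJ(\hJ\oti J_\theta)$ is a
representation of $G$, and $\al(x)=U(1\oti x)U^*$.
Since $\tJ$ and $\hJ\oti J_\theta$ are involutions, we get
\begin{equation}\label{eq:J}
\begin{gathered}
(\hJ\oti J_\theta)U(\hJ\oti J_\theta)=U^*,\qquad
\tJ\al(x)\tJ=1\oti J_\theta xJ_\theta,\\
\tJ(a\oti1)\tJ=U(\hJ a\hJ\oti1)U^*.
\end{gathered}
\end{equation}
The canonical implementation of $\hal$ on $K\oti H$ is $\tW\oti1$; see
\cite[Proposition 4.3]{V1} and \cite[Section 1]{DD}.

For a group, the standard implementation preserves the positive cone.
We need the following substitute.
Related positivity properties are studied by Krajczok \cite{Kr}.

\begin{lem}\label{lem:pos}
For $c\in\fn_{\widehat\vph}\cap\fn_{\widehat\vph}^*$, let $f_c$ be the
restriction of $\phi_{\hJ\hLa(c^*),\hLa(c)}$ to $A$.
These functionals span a dense subspace of $L^1(G)$.
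For every action, $(f_c\oti\id)(U)$ preserves the positive cone of $H$.
\end{lem}
\begin{proof}
The map $(c,d)\mapsto\phi_{\hJ\hLa(c^*),\hLa(d)}$ is sesquilinear, so
density follows by polarization.
Take $x,y\in\fn_\theta\cap\fn_\theta^*$, and put
$\xi:=J_\theta xJ_\theta\La_\theta(x)$ and
$\eta:=J_\theta yJ_\theta\La_\theta(y)$.
Such vectors form a dense subset of the positive cone.
Let $z:=\al(y^*)(c\oti1)\al(x)$.
Both $z$ and $z^*$ lie in the domain of $\tLa$, so
$\langle\tJ\tLa(z^*),\tLa(z)\rangle\geq0$.
By \eqref{eq:J}, this number equals
\begin{align*}
&\big\langle\tJ\al(x^*)(\hLa(c^*)\oti\La_\theta(y)),\,
\al(y^*)(\hLa(c)\oti\La_\theta(x))\big\rangle\\
&\qquad=\big\langle\tJ(\hLa(c^*)\oti\eta),\hLa(c)\oti\xi\big\rangle
=\langle(f_c\oti\id)(U)\eta,\xi\rangle.
\end{align*}
The cone is self-dual, and the lemma follows.
\end{proof}

\section{Main result}

Throughout this section, $\al=(\al_\nu)$ is an arbitrary family of actions
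of $G$ on the algebras $M_\nu$, with canonical implementations $U_\nu$.
Put $N_\nu:=M_\nu\rti_{\al_\nu}G$.
The Groh--Raynaud ultraproduct $\cN$ of the $N_\nu$ acts standardly on
$\cK$.
We put $U_\om:=(U_\nu)_\om$, and we write $\tJ$ for the modular conjugation
of $\cN$, so that $\tJ=U_\om(\hJ\oti J_\nu)_\om$.
Define $*$-homomorphisms $\pi_\al\colon\cM\to\cN$ and $\la\colon\hA\to\cN$
by
\[
\pi_\al((x^\nu)_\om):=(\al_\nu(x^\nu))_\om,\qquad\la(a):=(a\oti1)_\om.
\]
The map $\pi_\al$ is normal, whereas $\la$ need not be.

\subsection{Equicontinuous parts}
Write $U_\nu=(\id\oti\rho_\nu)(\mathbb{U})$, and consider the possibly
degenerate representation $\rho:=(\rho_\nu)_\om$ of $C^*(G)$ on $\cH$.
Its image $\cC$ is a C$^*$-algebra.
It is the norm closure of the set of operators
$((f\oti\id)(U_\nu))_\om$, $f\in L^1(G)$.

\begin{defn}
The space of \emph{equicontinuous vectors} is $\cH_c:=[\cC\cH]$.
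Let $e$ be the projection onto it.
The \emph{equicontinuous part} of $\cM$ is $\cM_c:=e\cM e\subset B(\cH_c)$.
We write $E\colon\cM\to\cM_c$ for the compression map.
\end{defn}

In general $e\notin\cM$, so it is not obvious that $\cM_c$ is an algebra.
Let $U_c:=(\id\oti\rho|_{\cH_c})(\mathbb{U})$, which is a representation of
$G$ on $\cH_c$.

\begin{lem}\label{lem:vec}
The following statements hold.
\begin{enumerate}
\item
$PU_\om P=U_c(1\oti e)$, and $U_\om$ restricts to $U_c$ on $K\oti\cH_c$.
For $\Xi\in K\oti\cH$, one has $U_\om\Xi\in K\oti\cH$ if and only if
$\Xi\in K\oti\cH_c$.
\item
$J\cC J=\cC$, $J\cH_c=\cH_c$ and $\cH_c=[\cH_c\cap\cP]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1).
The algebra $\cC$ vanishes on $\cH_c^\perp$, so \eqref{eq:slice} gives the
first equality.
Hence $\|PU_\om\Xi\|=\|(1\oti e)\Xi\|$ for $\Xi\in K\oti\cH$.
The rest follows because $U_\om$ is unitary.

(2).
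The first formula of \eqref{eq:J} gives $J\cC J=\cC^*=\cC$, and hence
$J\cH_c=\cH_c$.
By Lemma \ref{lem:pos}, the vectors $((f_c\oti\id)(U_\nu))_\om\xi$ with
$\xi\in\cP$ are positive and total in $\cH_c$.
\end{proof}

Put $\cD:=\cM\cap\{e\}'$ and $\be(x):=P\pi_\al(x)P$ for $x\in\cM$.
By \eqref{eq:slice} and normality, $\be$ maps $\cM$ into $A\oti\cM$.
Its slices $T_f:=(f\oti\id)\be$ are the averaging maps:
\[
T_f((x^\nu)_\om)=\big((\al_\nu)_f(x^\nu)\big)_\om,\quad f\in L^1(G).
\]
We also have
\begin{equation}\label{eq:int}
\pi_\al(x)U_\om\Xi=U_\om(1\oti x)\Xi,\quad x\in\cM,\ \Xi\in K\oti\cH.
\end{equation}
This is clear for $x=(x^\nu)_\om$, and both sides are weakly continuous in
$x$.

\begin{lem}\label{lem:alg}
One has $\cM_c=E(\cD)$.
In particular, $\cM_c$ is a von Neumann algebra.
The formula $\al^c(y):=U_c(1\oti y)U_c^*$ defines an action of $G$ on
$\cM_c$, and
\begin{equation}\label{eq:avg}
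T_f(\cM)\subset\cD,\qquad E\circ T_f=\al_f^c\circ E.
\end{equation}
For $x\in\cM$, the compression of $\pi_\al(x)$ to $K\oti\cH_c$ is
$\al^c(E(x))$.
If $x\in\cD$, then $\pi_\al(x)$ leaves $K\oti\cH_c$ invariant.
\end{lem}
\begin{proof}
For $x\in\cM$ and $\Xi\in K\oti\cH_c$, \eqref{eq:int} and
Lemma \ref{lem:vec} give
\[
\be(x)U_c\Xi=PU_\om(1\oti x)\Xi=U_c(1\oti E(x))\Xi.
\]
So $\be(x)$ leaves $K\oti\cH_c$ invariant, and the same holds for
$\be(x)^*=\be(x^*)$.
It follows that $\be(x)\in A\oti\cD$ and
\begin{equation}\label{eq:key}
U_c(1\oti E(x))U_c^*=(\id\oti E)(\be(x))\in A\oti E(\cD).
\end{equation}
The restriction of $E$ to $\cD$ is a normal $*$-homomorphism, so $E(\cD)$
is a von Neumann algebra.
By \eqref{eq:key}, $\al^c$ is an action on $E(\cD)$.

Now take any $x\in\cM$, and let $z$ be the element in \eqref{eq:key}.
Since $U_c$ is a representation, $(\id\oti\al^c)(z)=(\De\oti\id)(z)$.
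By \eqref{eq:sat}, $z=U_c(1\oti y)U_c^*$ for some $y\in E(\cD)$.
Thus $E(x)=y$, which proves $\cM_c=E(\cD)$.
Formula \eqref{eq:avg} and the assertion on the compression follow from
\eqref{eq:key}.
The last assertion follows from \eqref{eq:int}.
\end{proof}

Let $q\in\cM$ be the projection onto $[\cM'\cH_c]$.
It dominates $e$, so it belongs to $\cD$.
It is central in $\cD$, because $\cD$ leaves its range invariant.
We have $E(x)=E(qxq)$, and $E$ is faithful on $q\cM q$.
Hence $E$ restricts to an isomorphism of $\cD q$ onto $\cM_c$, and
\[
E_0:=(E|_{\cD q})^{-1}\circ E\colon q\cM q\to\cD q
\]
is a faithful normal conditional expectation.
It satisfies $\phi_\xi\circ E_0=\phi_\xi$ on $q\cM q$ for all
$\xi\in\cH_c$.

\begin{lem}\label{lem:std}
The quadruple $(\cM_c,\cH_c,J|_{\cH_c},\cP\cap\cH_c)$ is a standard form.
\end{lem}
\begin{proof}
Since $J\cH_c=\cH_c$, the space $\cH_c$ lies in $qJqJ\cH$, the standard
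space of $q\cM q$.
Let $L^2(\cD q)$ be the subspace associated with $E_0$ in (S2).
It contains $\cH_c\cap\cP$, and so it contains $\cH_c$ by
Lemma \ref{lem:vec}.
Now $\cH_c$ is invariant under $\cD q$ and under $J$.
Hence $\cH_c=zL^2(\cD q)$ for a central projection $z$ of $\cD q$.
As $\cD q$ acts faithfully on $\cH_c$, we have $z=q$.
\end{proof}

We next pass to corners, which include the Ocneanu ultraproducts.

\begin{defn}\label{defn:Oc}
Let $S\subset\cH_c$ be a closed $\cC$-invariant subspace, and let $p\in\cM$
be the projection onto $[\cM'S]$.
The \emph{Ocneanu ultraproduct along $S$} and its
\emph{equicontinuous part} are
\[
M^\om:=p\cM p,\qquad M_\al^\om:=\{x\in M^\om\mid xS\subset\cH_c\}.
\]
\end{defn}

\begin{exam}\label{exam:S}
(1).
Let $\al_\nu=\al$ be a single action on $M$, and let $S=L^2(M)$ consist of
the constant vectors.
Then $M^\om$ is the Ocneanu ultrapower of $M$.
In the same way, $K\oti S$ defines the Ocneanu ultrapower of $M\rti_\al G$.

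(2).
Let $\vph_\nu$ be an $\al_\nu$-invariant faithful normal state, with
positive vector $\xi^\nu$.
These vectors are invariant under the $U_\nu$ \cite[Section 4]{BCV}, so we
may take $S=\C(\xi^\nu)_\om$.
Then $M^\om$ is the Ocneanu ultraproduct of the $(M_\nu,\vph_\nu)$.
If $\chi$ is a faithful normal state on $B(K)$, then $K\oti S$ defines the
Ocneanu ultraproduct of the $(N_\nu,(\chi\oti\vph_\nu)|_{N_\nu})$.
\end{exam}

The next lemma extends \cite[Lemma 3.3]{To}.

\begin{lem}\label{lem:corner}
In the setting of Definition \ref{defn:Oc}, the following statements hold.
\begin{enumerate}
\item
$p\in\cD q$.
The projection $p_c:=E(p)$ is the smallest projection of $\cM_c$ that fixes
$S$ pointwise, and $\al^c(p_c)=1\oti p_c$.
\item
$M_\al^\om=p\cD p$, and $E_0$ restricts to a faithful normal conditional
expectation $E_\al$ from $M^\om$ onto $M_\al^\om$.
\item
$E$ maps $M_\al^\om$ isomorphically onto $p_c\cM_cp_c$.
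The action $\al^\om$ on $M_\al^\om$ obtained from $\al^c$ in this way
satisfies
\[
\al_f^\om(E_\al(pxp))=pT_f(x)p,\quad x\in\cM,\ f\in L^1(G).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1).
The projection $p$ is the supremum of the supports of the $\phi_\xi$,
$\xi\in S$.
Since $\phi_\xi\circ E_0=\phi_\xi$ and $E_0$ is faithful, these supports
lie in $\cD q$.
This proves the first two assertions.
In particular, $p_c\cH_c=[\cM_c'S]$.

We have $U_c(K\oti S)=K\oti S$, so $\al^c(p_c)$ fixes $K\oti S$ pointwise.
It also commutes with $1\oti\cM_c'$, and hence
$\al^c(p_c)\geq1\oti p_c$.
This means that $U_c^*$ leaves $K\oti p_c\cH_c$ invariant.
The slices of $U_c^*$ are dense in the C$^*$-algebra $\cC|_{\cH_c}$.
Therefore $p_c$ commutes with that algebra, and $1\oti p_c$ commutes with
$U_c$.

(2).
Clearly $p\cD p\subset M_\al^\om$, and $E_0$ maps $M^\om$ onto $p\cD p$.
If $x\in M_\al^\om$ and $\xi\in S$, then $E_0(x)\xi=ex\xi=x\xi$.
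Since $S$ is separating for $M^\om$, we get $x=E_0(x)$.

(3).
This follows from (1), (2) and \eqref{eq:avg}.
\end{proof}

\subsection{Main results}
All of the above applies to the dual actions $\hal_\nu$ of $\hG$ on
$N_\nu$, which are implemented by $\tW\oti1$.
We denote the resulting objects by $\hC$, $\cK_c$, $\widehat e$,
$\widehat E$, $\cN_c$ and $\hal^c$.
Thus $\hC$ is the norm closure of the set of operators
$((g\oti\id)(\tW)\oti1)_\om$, $g\in\hA_*$.

A crossed product by $G$ contains $\hA$ as a von Neumann subalgebra, so we
must discard the part of $\cK$ on which $\la$ is singular.
Let $r$ be the projection onto
\[
\{\Xi\in\cK\mid\phi_\Xi\circ\la\text{ is normal on }\hA\}.
\]
It is a central projection of $\la(\hA)''\subset\cN$, and it is the largest
one on which $\la$ is normal.
Put $r':=\tJ r\tJ\in\cN'$.

The next lemma is the heart of the proof.
The identity \eqref{eq:triple} used in it is an equivariant variant of the
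relation that expresses the flip through three multiplicative unitaries
\cite[Section 6]{BS}.

\begin{lem}\label{lem:three}
The projections $r$ and $r'$ commute with $\hC$, and hence with
$\widehat e$.
The range of the projection $Q:=\widehat e\,rr'$ is $K\oti\cH_c$.
\end{lem}
\begin{proof}
Let $\Xi\in r\cK$ and $b:=((\phi_{\zeta,\eta}\oti\id)(\tW^*)\oti1)_\om$,
where $\zeta,\eta\in K$.
By \eqref{eq:hDe}, $(1\oti a)\tW^*=\tW^*\hDe(a)$ for $a\in\hA$.
This gives
\[
\|\la(a)b\Xi\|^2\leq\|\eta\|^2\,
(\phi_\Xi\circ\la)\big((\phi_\zeta\oti\id)(\hDe(a^*a))\big).
\]
So $\phi_{b\Xi}\circ\la$ is dominated by a normal functional, and
$b\Xi\in r\cK$.
Hence $r$ commutes with $\hC$.
So does $r'$, because $\tJ\hC\tJ=\hC$ by Lemma \ref{lem:vec}.
Therefore $Q$ is a projection, and its range $\cL$ is invariant under $\hC$
and $\tJ$.

On $K\oti\cH$, the map $\la$ is $a\mapsto a\oti1$, and $\hC$ acts through
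the slices of $\tW$ on the first factor.
These slices act non-degenerately on $K$, so
\begin{equation}\label{eq:easy}
K\oti\cH\subset\cK_c\cap r\cK.
\end{equation}
Moreover $\tJ$ preserves $K\oti\cH_c$, by Lemma \ref{lem:vec}.
Hence $K\oti\cH_c\subset\cL$.

For the converse we work in the ultraproduct of the spaces
$K\oti K\oti H_\nu$, which contains $K\oti\cK$.
A family of operators on these spaces and its ultraproduct will be denoted
by the same symbol.
Since $\cL$ is a $\hC$-invariant subspace of $\cK_c$, the unitary
$\tW_{12}$ preserves $K\oti\cL$.

We claim that $\cL$ is invariant under $\la(\hA)$.
Each $\la(a)$ commutes with $r$ and $r'$.
For $\Xi\in\cL$ and a unit vector $\zeta\in K$, we have
\[
\tW_{12}(\zeta\oti\la(a)\Xi)=\hDe(a)_{12}\tW_{12}(\zeta\oti\Xi).
\]
The right-hand side lies in $K\oti r\cK$ by Lemma \ref{lem:normal}.
Hence $\la(a)\Xi\in\cK_c$, by Lemma \ref{lem:vec} (1) for the dual actions.
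This proves the claim.

Define $\kappa_\nu(b):=U_\nu(b\oti1)U_\nu^*$ for $b\in\hA'$, and put
$\kappa:=(\kappa_\nu)_\om$.
By \eqref{eq:J}, $\kappa(\hJ a\hJ)=\tJ\la(a)\tJ$.
Thus $\la$ and $\kappa$ both leave $\cL$ invariant, and both are normal on
$\cL$.

By \eqref{eq:hDe}, the unitary $X:=\tW^*W\Si$ commutes with $1\oti\hA$, so
$X\in B(K)\oti\hA'$.
Write $U=U_\nu$ for a moment.
The representation identity reads $U_{23}W_{12}=W_{12}U_{23}U_{13}$, and
$U_{23}$ commutes with $\tW_{12}$.
Hence
\[
(\id\oti\kappa_\nu)(X)=U_{23}X_{12}U_{23}^*
=\tW_{12}^*U_{23}W_{12}U_{13}^*\Si_{12}
=\tW_{12}^*W_{12}U_{23}\Si_{12},
\]
that is,
\begin{equation}\label{eq:triple}
(U_\nu)_{23}\Si_{12}=W_{12}^*\,\tW_{12}\,(\id\oti\kappa_\nu)(X).
\end{equation}
All three factors on the right leave $K\oti\cL$ invariant.
For the two outer factors this is Lemma \ref{lem:normal}, applied to $\la$
and $\kappa$.

Now take $\Xi=(\Xi^\nu)_\om\in\cL$ and a unit vector $\zeta\in K$.
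We have shown that
\[
\Theta:=\big((U_\nu)_{23}\Si_{12}(\zeta\oti\Xi^\nu)\big)_\om\in K\oti\cK.
\]
For a finite rank projection $k\in B(K)$, we have
$\|(k\oti1\oti1)_\om\Theta\|=\|(k\oti1)_\om\Xi\|$.
Letting $k$ increase to $1$, we obtain $\|\Xi\|=\|P\Xi\|$.
Thus $\cL\subset K\oti\cH$.

Finally, $U_\om(\hJ\oti J)\Xi=\tJ\Xi$ lies in $\cL\subset K\oti\cH$.
By Lemma \ref{lem:vec}, $(\hJ\oti J)\Xi\in K\oti\cH_c$, and therefore
$\Xi\in K\oti\cH_c$.
\end{proof}

By this lemma, $r_c:=\widehat E(r)$ is a projection of $\cN_c$ that is
fixed by $\hal^c$.

\begin{thm}\label{thm:GR}
Let $(\al_\nu)_{\nu\in I}$ be any family of actions of a locally compact
quantum group $G$ on von Neumann algebras, and let $\om$ be any ultrafilter
on $I$.
Then $r_c\cN_cr_c$ leaves $K\oti\cH_c$ invariant, and restriction to this
subspace is a $\hG$-equivariant isomorphism
\[
r_c\cN_cr_c\cong\cM_c\rti_{\al^c}G.
\]
\end{thm}
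\begin{proof}
By Lemma \ref{lem:std}, $\cN_c$ is in standard form on $\cK_c$.
By Lemma \ref{lem:three}, $r_c\tJ r_c\tJ\cK_c=K\oti\cH_c$.
So (S1) shows that restriction is an isomorphism of $r_c\cN_cr_c$ onto a
von Neumann algebra on $K\oti\cH_c$.
It sends $r_c\widehat E(z)r_c$ to $QzQ$ for $z\in\cN$, so its image is
$Q\cN Q$.
This image contains $Q\pi_\al(x)Q=\al^c(E(x))$ and $Q\la(a)Q=a\oti1$.
Hence it contains $\cM_c\rti_{\al^c}G$.

For the opposite inclusion, it is enough to treat $z=(z^\nu)_\om$ with
$z^\nu\in N_\nu$.
By \eqref{eq:slice}, $Z:=PzP$ belongs to $B(K)\oti\cM$.
Hence $Z_c:=QzQ=(\id\oti E)(Z)$ belongs to $B(K)\oti\cM_c$.
Take $g\in B(K)_*$ and $f\in L^1(G)$, and define $h\in B(K)_*$ by
$h(y):=(g\oti f)(V(y\oti1)V^*)$.
By \eqref{eq:fix},
\[
(\al_\nu)_f\big((g\oti\id)(z^\nu)\big)=(h\oti\id)(z^\nu)
\quad\text{for all }\nu.
\]
In the ultraproduct this becomes $T_f((g\oti\id)(Z))=(h\oti\id)(Z)$.
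Applying $E$ and using \eqref{eq:avg}, we get
\[
\al_f^c\big((g\oti\id)(Z_c)\big)=(h\oti\id)(Z_c).
\]
Since $f$ and $g$ are arbitrary,
$(\id\oti\al^c)(Z_c)=V_{12}(Z_c)_{13}V_{12}^*$.
By \eqref{eq:fix} again, $Z_c\in\cM_c\rti_{\al^c}G$.

The action $\hal^c$ is implemented by $(\tW\oti1)_\om$.
On $K\oti K\oti\cH_c$ this unitary restricts to $\tW\oti1$, which
implements the dual action of $\al^c$.
Hence the isomorphism is equivariant.
\end{proof}

\begin{rem}
(1).
The projection $r_c$ cannot be omitted.
Let $G$ be the circle group, let $M_\nu=\C$, and let $\om$ be free on $\N$.
Then $\cM_c\rti G=\ell^\infty(\Z)$.
On the other hand, $\cN_c=\cN$ is the Groh--Raynaud ultrapower of
$\ell^\infty(\Z)$, whose predual is not separable.

(2).
The predual of $\cM_c$ has a description that does not mention an
implementation:
\[
(\cM_c)_*\circ E=[\psi\circ T_f\mid\psi\in\cM_*,\ f\in L^1(G)].
\]
Indeed, for $\xi\in\cH_c$ and a unit vector $\zeta\in K$, \eqref{eq:key}
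gives $\phi_\xi=\phi_{U_c(\zeta\oti\xi)}\circ\be$.
This proves the inclusion $\subset$.
Conversely, let $\xi\in\cH$ and $\zeta\in K$.
By \eqref{eq:easy} and Theorem \ref{thm:GR}, $\phi_{\zeta\oti\xi}(z)$
depends only on $QzQ$ for $z\in\cN$, and it does so normally.
Taking $z=\pi_\al(x)$, we see that $\phi_\xi(T_{\phi_\zeta}(x))$ is a normal
function of $E(x)$.
Compare Ikunishi's construction \cite{Ik} for group actions on
C$^*$-algebras.
\end{rem}

Now let $S$, $p$ and $M_\al^\om$ be as in Definition \ref{defn:Oc}.
The subspace $K\oti S$ of $\cK_c$ is $\hC$-invariant.
So the same definition gives a projection $\tp\in\cN$, an algebra
$N^\om=\tp\cN\tp$ and its equicontinuous part $N_\hal^\om$.
In the situation of Example \ref{exam:S} (1), the next theorem is
\eqref{eq:goal}.

\begin{thm}\label{thm:Oc}
For every locally compact quantum group $G$, the following statements hold.
\begin{enumerate}
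\item
The operators $\pi_\al(x)$, $x\in M_\al^\om$, and $\la(a)$, $a\in\hA$,
commute with $\tp$.
There is a unique isomorphism
\[
\Phi_\al\colon M_\al^\om\rti_{\al^\om}G\to N_\hal^\om
\]
such that $\Phi_\al(\al^\om(x))=\pi_\al(x)\tp$ and
$\Phi_\al(a\oti1)=\la(a)\tp$.
It is $\hG$-equivariant, and its image is the range of a faithful normal
conditional expectation on $N^\om$.
\item
Let $x\in\cM$.
Then $\pi_\al(x)$ commutes with $\tp$ if and only if $x$ commutes with $p$
and $xp\in M_\al^\om$.
\end{enumerate}
\end{thm}
\begin{proof}
(1).
Apply Lemma \ref{lem:corner} to the dual actions.
It provides the conditional expectation.
It also shows that $\tp$ commutes with $\widehat e$, and that $\widehat E$
maps $N_\hal^\om$ equivariantly and isomorphically onto $\tp_c\cN_c\tp_c$.
Here $\tp_c=\widehat E(\tp)$ is the smallest projection of $\cN_c$ fixing
$K\oti S$ pointwise.
By \eqref{eq:easy}, $\tp_c\leq r_c$.

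Under the isomorphism of Theorem \ref{thm:GR}, $\tp_c$ becomes the smallest
projection of $\cM_c\rti G$ fixing $K\oti S$ pointwise.
This projection is $1\oti p_c$.
Indeed, $1\oti p_c=\al^c(p_c)$ lies in the crossed product, and it is the
smallest such projection even in $B(K)\oti\cM_c$.
By \eqref{eq:fix},
\[
(1\oti p_c)(\cM_c\rti G)(1\oti p_c)=(p_c\cM_cp_c)\rti G.
\]
Put $L:=p_c\cH_c$.
We conclude that $N_\hal^\om$ leaves $K\oti L$ invariant, and that
restriction is an equivariant isomorphism of $N_\hal^\om$ onto
$(p_c\cM_cp_c)\rti G\cong M_\al^\om\rti G$.
Let $\Phi_\al$ be its inverse.

Since $\tp$ fixes $K\oti L\supset K\oti S$ pointwise, its range is
$[\cN'(K\oti L)]$.
Let $z$ be $\la(a)$, or $\pi_\al(x)$ with $x\in M_\al^\om$.
By Lemma \ref{lem:alg}, $z$ and $z^*$ leave $K\oti L$ invariant.
Hence $z$ commutes with $\tp$, and $z\tp\in N_\hal^\om$ by definition.
The restriction of $z$ to $K\oti L$ is $a\oti1$ or $\al^c(E(x))$,
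respectively.
This proves the two formulas, and they determine $\Phi_\al$.

(2).
By (1), $\pi_\al(p)\tp=\tp$.
If $x$ commutes with $p$ and $xp\in M_\al^\om$, then
\[
\pi_\al(x)\tp=\pi_\al(xp)\tp=\tp\,\pi_\al(px)=\tp\,\pi_\al(x).
\]

Conversely, suppose that $\pi_\al(x)$ commutes with $\tp$.
It also commutes with $\hC$, because $\al_\nu(M_\nu)$ commutes with
$A'\oti1$.
So $\pi_\al(x)\tp\in N_\hal^\om$, and $\pi_\al(x)$ leaves $K\oti L$
invariant.
For $\Xi\in K\oti S$, \eqref{eq:int} gives
\[
U_\om(1\oti x)\Xi=\pi_\al(x)U_c\Xi\in K\oti L=U_\om(K\oti L).
\]
Thus $xS\subset L$, and in the same way $x^*S\subset L$.
As $L\subset p\cH=[\cM'S]$, the element $x$ commutes with $p$.
As $L\subset\cH_c$, we have $xp\in M_\al^\om$.
\end{proof}

\begin{exam}
Take $M=\C$ and exchange the roles of $G$ and $\hG$.
The theorem then says that $L^\infty(G)_\De^\om=L^\infty(G)$ for every
locally compact quantum group.
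For groups this is \cite[Example 3.2]{To}.
\end{exam}

\section{Applications}

In this section $\om$ is a free ultrafilter on $\N$, and $G$ is second
countable, which means that $K$ is separable.
We consider one action $\al$ on a $\sigma$-finite algebra $M$, and we put
$N:=M\rti_\al G$ and $S:=L^2(M)$.
So $M^\om=\sM^\om(M)/\sI_\om(M)$ and $N^\om=\sM^\om(N)/\sI_\om(N)$ are the
usual ultrapowers.

\subsection{Description by sequences}
We call a sequence in $\sM^\om(M)$ \emph{equicontinuous} if its class
belongs to $M_\al^\om$.
For such a sequence, $\Phi_\al$ sends $\al^\om((x^\nu)^\om)$ to
$(\al(x^\nu))^\om$.
Part (1) of the next theorem contains the converse of
\cite[Lemma 3.4]{To}.

\begin{thm}\label{thm:seq}
The following statements hold.
\begin{enumerate}
\item
A bounded sequence $(x^\nu)$ in $M$ is an equicontinuous element of
$\sM^\om(M)$ if and only if $(\al(x^\nu))\in\sM^\om(N)$.
\item
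For $(x^\nu)\in\sM^\om(M)$ and $f\in L^1(G)$, the sequence $(\al_f(x^\nu))$
is an equicontinuous element of $\sM^\om(M)$.
Its class is $\al_f^\om(E_\al((x^\nu)^\om))$, and these classes generate
$M_\al^\om$.
\item
Suppose that $G$ is a group.
Then $M_\al^\om$ is the equicontinuous part defined in \cite{MT,To}.
An element $(y^\nu)^\om\in N^\om$ belongs to the image of $\Phi_\al$ if and
only if
\[
\inf_{F\subset G\ \mathrm{compact}}\ \lim_{\nu\to\om}
\int_{G\setminus F}\|(y^\nu\Xi)(s)\|^2\,ds=0
\]
for every $\Xi\in L^2(G,L^2(M))$.
\end{enumerate}
\end{thm}
\begin{proof}
(1).
This is Theorem \ref{thm:Oc} (2) for $x=(x^\nu)_\om$.

(2).
The element $x=(x^\nu)_\om$ commutes with $p$.
Hence $E(T_f(x))=\al_f^c(E(x))$ commutes with the fixed projection $p_c$.
The commutator of $T_f(x)$ and $p$ lies in $\cD q$, where $E$ is injective,
so it vanishes.
Thus $(\al_f(x^\nu))\in\sM^\om(M)$, and Lemma \ref{lem:corner} (3) computes
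its class.
The last assertion follows from \eqref{eq:gen} for $\al^\om$.

(3).
Here $\al(x)$ is the function $s\mapsto\al_{s^{-1}}(x)$, and the canonical
implementation is the function $s\mapsto u_s^*$, where $u$ is the standard
implementation.
We claim that $(\xi^\nu)_\om\in\cH_c$ if and only if, for each $\vep>0$,
there are a neighbourhood $O$ of the identity and a set $I_0\in\om$ such
that
\[
\|u_s\xi^\nu-\xi^\nu\|<\vep,\quad s\in O,\ \nu\in I_0.
\]
The vectors with this property form a closed subspace.
It contains $\cH_c$, because translation is norm continuous on $L^1(G)$.
Conversely, a vector with this property lies within $\vep$ of its average
by a probability density supported in $O$, and this average is in $\cH_c$.
This proves the claim.

For $\xi\in L^2(M)$ we have
\[
u_sx^\nu\xi-x^\nu\xi
=\al_s(x^\nu)(u_s\xi-\xi)+(\al_s(x^\nu)-x^\nu)\xi.
\]
So $(x^\nu)^\om\in M_\al^\om$ if and only if the maps
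$s\mapsto\al_s(x^\nu)$ are equicontinuous along $\om$ at the identity, for
the strong topology.
Since $M_\al^\om$ is self-adjoint, we may replace the strong topology by
the strong$*$ topology.
This is the condition in \cite[Definition 3.1]{To}.

Finally, $\hC$ is $C_0(G)$ acting by multiplication.
Hence $\cK_c$ consists of the vectors $(\Xi^\nu)_\om$ with
$\inf_F\lim_{\nu\to\om}\|1_{G\setminus F}\Xi^\nu\|=0$.
The last assertion now follows from Theorem \ref{thm:Oc}.
\end{proof}

\subsection{When equicontinuity is automatic}
We finally show that the equicontinuous parts cannot be removed from
\eqref{eq:goal}, apart from the obvious cases.

\begin{thm}
Let $\al$ range over the actions of $G$ on von Neumann algebras $M$ with
separable predual.
\begin{enumerate}
\item
$M_\al^\om=M^\om$ for all $\al$ if and only if $G$ is discrete.
\item
$\Phi_\al$ maps onto $(M\rti_\al G)^\om$ for all $\al$ if and only if $G$
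is compact.
\end{enumerate}
\end{thm}
\begin{proof}
(1).
If $G$ is discrete, then $C^*(G)$ is unital and $\cH_c=\cH$.

Suppose that $G$ is not discrete.
We use an action on a free Araki--Woods algebra, following Vaes \cite{V2}.
On $L^2(\R)$, let $(Dg)(c):=\exp(c)g(c)$ and $(jg)(c):=\overline{g(-c)}$.
On $K\oti L^2(\R)$, consider the closed antilinear involution
$\mathsf{S}:=(J_\vph\oti j)(\nabla\oti D)^{1/2}$.
Let $R$ be the von Neumann algebra on the full Fock space of
$K\oti L^2(\R)$ generated by
\[
s(\xi):=\ell(\xi)+\ell(\mathsf{S}\xi)^*,
\quad\xi\in\operatorname{Dom}\mathsf{S},
\]
where $\ell(\xi)$ is the left creation operator.
By \cite{Sh}, the vacuum $\Omega$ is cyclic and separating for $R$, and its
modular group is given by $\sigma_t(s(\xi))=s((\nabla\oti D)^{it}\xi)$.

Let $Y:=W^*\oti1$, which is a representation of $G$ on $K\oti L^2(\R)$, and
put $Y_f:=(f\oti\id)(Y)$.
Recall that $(f\oti\id)(W^*)\La(x)=\La((f\oti\id)\De(x))$ for
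$x\in\fn_\vph$.
This implies $Y_{\bar f}\mathsf{S}\subset\mathsf{S}Y_f$, where
$\bar f(x):=\overline{f(x^*)}$.
The unitary $\mathcal{Y}:=\bigoplus_{n\geq0}Y_{01}Y_{02}\cdots Y_{0n}$ is a
representation of $G$ on the Fock space.
Put $\ga(x):=\mathcal{Y}(1\oti x)\mathcal{Y}^*$.
Then $\ga(\ell(\xi))=Y_{01}(1\oti\ell(\xi))$, so
$\ga_f(\ell(\xi))=\ell(Y_f\xi)$.
It follows that $\ga_f(s(\xi))=s(Y_f\xi)$, and $\ga$ restricts to an action
on $R$.

The C$^*$-algebra $C_0(\hG)\subset B(K)$ is separable and non-unital.
A strictly positive element of it is not invertible.
Hence there are unit vectors $\zeta_n\in K$ such that $a\zeta_n\to0$ for
all $a\in C_0(\hG)$.
Choose a smooth function $g$ supported in $[-1,1]$ with $\|g\|_2=1$, and
define $\xi_n\in L^2(\R,K)$ by
\[
\xi_n(c):=g(\log\nabla+c)\zeta_n.
\]
These are unit vectors in the spectral subspace of $\log(\nabla\oti D)$ for
$[-1,1]$.
Therefore $x^n:=s(\xi_n)$ is a bounded sequence with
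$\|\sigma_t(x^n)-x^n\|\leq3|t|$.
By \cite[Proposition 4.11]{AH}, it defines an element $x\in R^\om$.
This element is non-zero, because $\|x^n\Omega\|=1$.

The unitaries $\nabla^{it}$ normalize $C_0(\hG)$, since they implement its
scaling group.
By Plancherel's theorem and dominated convergence,
\[
\|(a\oti1)\xi_n\|^2
=\int_\R|\widehat g(t)|^2\,\|a\nabla^{it}\zeta_n\|^2\,dt\to0,
\quad a\in C_0(\hG),
\]
where $\widehat g$ is the unitary Fourier transform of $g$.
In particular, $\ga_f(x^n)\Omega=Y_f\xi_n\to0$ for all $f\in L^1(G)$.
By Theorem \ref{thm:seq} (2), $\ga_f^\om(E_\ga(x))=0$ for all $f$.
Thus $E_\ga(x)=0$, and $x\notin R_\ga^\om$.

(2).
If $G$ is compact, then $\hG$ is discrete, and we apply (1) and
Theorem \ref{thm:Oc}.

Suppose that $G$ is not compact.
By (1), there is an action $\ga$ of $\hG$ on some $R$ with
$R_\ga^\om\neq R^\om$.
Put $M:=R\rti_\ga\hG$, and regard $\al:=\widehat\ga$ as an action of $G$.
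Biduality identifies $\al(M)\subset N$ with $M\subset B(K)\oti R$.
Moreover $(B(K)\oti R)^\om=B(K)\oti R^\om$, with slices computed termwise;
see \cite[Lemma 2.8]{MT} and the discussion before \cite[Lemma 3.5]{To}.

Apply Theorem \ref{thm:Oc} first to $\al$ and then to $\ga$.
It shows that the image of $\Phi_\al$ is generated by constant sequences
and by the elements $(\ga(x^\nu))^\om$ with $(x^\nu)^\om\in R_\ga^\om$.
By Theorem \ref{thm:seq} (2), all of these lie in $B(K)\oti R_\ga^\om$.
This is a proper subalgebra of $N^\om$.
\end{proof}

\end{document}
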